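\documentclass[aps,pre,onecolumn,amsmath,amssymb,10pt]{revtex4-2}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\oP}{o_{\mathbb{P}}}

\begin{document}
\title{An Elementary Proof of the Central Limit Theorem for the Gradient of the Fr\'echet Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nakabayashi's asymptotic linear
representation for the gradient of the population Fr\'echet function at a
sample Fr\'echet mean, with the original hypotheses and conclusions.
The original proof applies the bracketing central limit theorem to
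one-sided derivatives of the squared distance functions.
We use difference quotients at $O(\log n)$ dyadic step sizes instead.
For each sample size only finitely many functions have to be controlled,
and the exponential Markov inequality and a union bound suffice.
No theorem on empirical processes is used.
The proof also covers approximate sample means and a weaker moment
condition.
\end{abstract}
\maketitle

\section{Introduction}

The Fr\'echet function of a random point in a metric space is half its
expected squared distance from a variable point. Its minimizer serves as
a mean and is estimated by minimizing the corresponding sample average.
When the Hessian at the mean is nonsingular, central limit theorems at
the scale $n^{-1/2}$ were obtained by Bhattacharya and
Patrangenaru~\cite{BP}, Bhattacharya and Lin~\cite{BL}, and Hotz, Le,
and Wood~\cite{HLW}.
Hotz and Huckemann~\cite{HH} and Eltzner and Huckemann~\cite{EH} found
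slower rates and non-Gaussian limits when the Hessian degenerates.

Nakabayashi~\cite{Nak} recently identified a quantity that is
asymptotically Gaussian in both regimes.
In coordinates centered at the population mean, let $f$ be the Fr\'echet
function, $\rho_q$ half the squared distance to $q$, and $x_n$ a
consistent sample mean.
Suppose that the $\rho_q$ are semiconcave or semiconvex, with suitable
moment bounds, and that $\nabla f$ is $\alpha$-H\"older continuous.
The main theorem of~\cite{Nak} says that
\begin{equation*}
\sqrt n\,\nabla f(x_n)
=-\frac1{\sqrt n}\sum_{i=1}^n\nabla\rho_{X_i}(0)+\oP(1).
\end{equation*}
The limit laws for rescaled sample means in~\cite{Nak} are all derived
from this expansion.

The difficulty is that $x_n$ depends on the sample and may converge very
slowly, while the $\rho_q$ need not be smooth.
Huber~\cite{Huber} proved an expansion of this form for estimating
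equations, but assumed that the population score grows at least linearly
away from its zero.
Pal~\cite{Pal} shortened the proof of the theorem of Hotz, Le, and Wood
by invoking a general theorem on $M$-estimators; that route needs a
positive definite Hessian and itself relies on bracketing entropy.
The only proof we know of the full statement is the one in~\cite{Nak}.
It introduces the fields of one-sided derivatives of the $\rho_q$,
constructs brackets for them, proves their continuity in $L^2$ at the
origin, and then appeals to the bracketing central limit
theorem~\cite{Ossiander,VW}.

We show that none of these steps is needed.
At a minimizer, every forward difference quotient of the empirical
Fr\'echet function is nonnegative, so the step size does not have to
be sent to zero for fixed $n$.
A step of order $n^{-1/\alpha}$ already recovers $\nabla f$ to within
$O(1/n)$, and stopping there has two benefits.
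First, a difference quotient is Lipschitz in its base point.
We can therefore round $x_n$ to a finite grid, and no brackets are
required.
Second, only $O(\log n)$ doublings lead from this step to a step of
order one.
A single bound on the largest Lipschitz constant in the sample then
serves for all of them, in place of the adaptive truncation in the proof
of the bracketing theorem.
We coarsen the grid at each doubling until $x_n$ is rounded to $0$, and
a union bound shows that the accumulated error is negligible.

Several ingredients are borrowed.
The observation that semiconcavity turns the H\"older continuity of
$\nabla f$ into an $L^1$ bound on secant slopes comes from the bracket
construction in~\cite[Lemma~IV.2]{Nak}.
So do the use of a grid finer than the step and the passage from $L^1$ to
$L^2$ by a higher moment.
Testing minimality in opposite coordinate directions follows
\cite[Lemma~III.3]{Nak}.
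The sum over dyadic grids is a finite instance of Kolmogorov's chaining.
Finite differences with a step depending on the sample size have been
studied for extremum estimators by Hong, Mahajan, and
Nekipelov~\cite{HMN}.
Our contribution is to chain the difference quotients themselves, in the
step and the base point together.
All three lemmas below are proved in full, and the only limit theorem
for sums that we quote is the classical central limit theorem in
$\mathbb{R}^m$.

Section~\ref{sec:framework} states the theorem.
Section~\ref{sec:quotients} contains two lemmas on difference quotients,
and Section~\ref{sec:proof} gives the probabilistic argument.

\section{Framework and main result}
\label{sec:framework}

We keep the setting and notation of~\cite{Nak}.
Let $X,X_1,X_2,\ldots$ be independent random points of a metric space
$(Q,d)$ with a common Borel law $P$, and suppose that
$\EE[d(o,X)^2]<\infty$ for some $o\in Q$. Put
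\begin{equation*}
F(p)\coloneqq\frac12\EE\left[d(p,X)^2\right],
\qquad
F_n(p)\coloneqq\frac1{2n}\sum_{i=1}^nd(p,X_i)^2.
\end{equation*}
For a $P$-integrable function $h$, put
\begin{equation*}
Ph\coloneqq\EE[h(X)],
\qquad
P_nh\coloneqq\frac1n\sum_{i=1}^nh(X_i),
\qquad
\Gn h\coloneqq\sqrt n\,(P_nh-Ph).
\end{equation*}
The hypotheses are as follows.

\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=*]
\item \textbf{Consistency.}
Exactly one point $\mu\in Q$ minimizes $F$.
The $Q$-valued random variables $\mu_n$ minimize $F_n$ almost surely, and
$d(\mu_n,\mu)\to0$ in probability.

\item \textbf{Coordinates.}
A homeomorphism $\phi$ maps an open neighborhood of $\mu$ onto an open
Euclidean ball $B_r(0)\subset\mathbb{R}^m$, with $\phi(\mu)=0$.
On this ball we write
\begin{equation*}
\rho_q(x)\coloneqq\frac12d\left(\phi^{-1}(x),q\right)^2,
\qquad
f\coloneqq F\circ\phi^{-1},
\qquad
f_n\coloneqq F_n\circ\phi^{-1}.
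\end{equation*}

\item \textbf{Semiconcavity or semiconvexity.}
For a fixed sign $\sigma\in\{-1,1\}$ and all $q\in Q$, the function
$\sigma\rho_q(x)-c(q)|x|^2/2$ is concave and $\rho_q$ is
$L(q)$-Lipschitz on $B_r(0)$.
Here $c,L\colon Q\to[0,\infty)$ are Borel functions with
$\EE[c(X)]<\infty$ and $\EE[L(X)^{2+\eta}]<\infty$ for some $\eta>0$.

\item \textbf{H\"older gradient.}
The function $f$ belongs to $C^{1,\alpha}(B_r(0))$, where $0<\alpha\leq1$.
\end{enumerate}

Let $V\coloneqq B_{r/3}(0)$ and $E_n\coloneqq\{\mu_n\in\phi^{-1}(V)\}$.
Set $x_n\coloneqq\phi(\mu_n)$ on $E_n$ and $x_n\coloneqq0$ elsewhere.
By (A1) and (A2), $\PP(E_n)\to1$ and $x_n\to0$ in probability.

\begin{theorem}[Nakabayashi {\cite[Theorem~II.2]{Nak}}]
\label{thm:main}
Under \textup{(A1)--(A4)}, the function $\rho_X$ is almost surely
differentiable at $0$, and $\nabla\rho_X(0)$ is square integrable with
mean zero. We have
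\begin{equation}\label{eq:expansion}
\sqrt n\,\nabla f(x_n)
=-\frac1{\sqrt n}\sum_{i=1}^n\nabla\rho_{X_i}(0)+\oP(1),
\end{equation}
and hence
\begin{equation}\label{eq:clt}
\sqrt n\,\nabla f(x_n)\xrightarrow{d}
\mathcal{N}_{\mathbb{R}^m}\left(0,\operatorname{Cov}(\nabla\rho_X(0))\right).
\end{equation}
\end{theorem}

From now on we assume (A1)--(A4).
The letter $C$ stands for finite constants that depend only on the data
in these hypotheses, and $e_1,\ldots,e_m$ are the coordinate vectors.
An inequality $Y_n\leq Z_n+\oP(1)$ means that $(Y_n-Z_n)_+\to0$ in
probability.
If $h_x$ is a family of functions on $Q$, then $Ph_{x_n}$ is the value of
$x\mapsto Ph_x$ at $x_n$, and likewise for $P_n$ and $\Gn$.

\section{Difference quotients}
\label{sec:quotients}

Fix a unit vector $v\in\mathbb{R}^m$ and let $s_0\coloneqq\min\{1,r/3\}$.
For $x\in V$ and $0<s\leq s_0$, define a continuous function on $Q$ by
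\begin{equation*}
\Delta_{x,s}(q)\coloneqq\frac{\rho_q(x+sv)-\rho_q(x)}{s}.
\end{equation*}

\begin{lemma}\label{lem:quotients}
For $x,y\in V$ and $0<t\leq s\leq s_0$,
\begin{gather}
|\Delta_{x,s}|\leq L,
\qquad
|\Delta_{x,s}-\Delta_{y,s}|\leq\frac{2|x-y|}{s}\,L,
\label{eq:lipschitz}\\
\left|P\Delta_{x,s}-\langle\nabla f(x),v\rangle\right|\leq Cs^\alpha,
\label{eq:bias}\\
P|\Delta_{x,s}-\Delta_{x,t}|\leq Cs^\alpha.
\label{eq:step}
\end{gather}
\end{lemma}

\begin{proof}
Both bounds in \eqref{eq:lipschitz} hold because $\rho_q$ is
$L(q)$-Lipschitz.
Since $P\Delta_{x,s}=(f(x+sv)-f(x))/s$, the mean value theorem and the
H\"older continuity of $\nabla f$ on $\overline{B_{2r/3}(0)}$ give
\eqref{eq:bias}.

By (A3), the function $t\mapsto\sigma\rho_q(x+tv)-c(q)t^2/2$ is concave,
so its secant slope $\sigma\Delta_{x,t}(q)-c(q)t/2$ is nonincreasing in
$t$.
Thus $w\coloneqq\sigma(\Delta_{x,s}-\Delta_{x,t})$ satisfies
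$w\leq cs/2$, and $|w|=2w_+-w\leq cs-w$.
Integrating and applying \eqref{eq:bias} at $s$ and at $t$, we get
$P|w|\leq sPc+|Pw|\leq Cs^\alpha$.
\end{proof}

The next lemma gives the first assertions of Theorem~\ref{thm:main}.
Its argument is a variant of the one in~\cite[Lemma~III.2]{Nak}, which is
credited there to Lytchak and Huckemann.
For completeness it includes the standard proof that a convex function
is differentiable wherever its partial derivatives
exist~\cite[Theorem~25.2]{Rockafellar}.

\begin{lemma}\label{lem:origin}
The function $\rho_q$ is differentiable at $0$ for all $q$ outside a
Borel $P$-null set.
Let $g(q)\coloneqq\nabla\rho_q(0)$, with $g\coloneqq0$ on that set.
Then $|g|\leq L$, $Pg=0$, and
\begin{equation}\label{eq:origin}
\Delta_{0,s}\longrightarrow\langle g,v\rangle
\quad\text{in }L^2(P)\text{ as }s\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi_q(x)\coloneqq c(q)|x|^2/2-\sigma\rho_q(x)$ is convex.
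Hence the quotient
\begin{equation*}
\frac{\psi_q(se_j)+\psi_q(-se_j)-2\psi_q(0)}{s}
\end{equation*}
is nonnegative and converges, as $s\downarrow0$, to the difference
between the right and left $j$th partial derivatives of $\psi_q$ at $0$.
Its $P$-mean is $sPc-\sigma(f(se_j)+f(-se_j)-2f(0))/s$, which tends to
$0$.
By Fatou's lemma, for $P$-almost every $q$ all $m$ partial derivatives of
$\psi_q$ exist at $0$.

For such a $q$, let $a$ be the vector of these derivatives and put
$R(x)\coloneqq\psi_q(x)-\psi_q(0)-\langle a,x\rangle$.
As $x\to0$, convexity gives
\begin{equation*}
-R(-x)\leq R(x)
\leq\frac1m\sum_{j=1}^mR\left(m\langle x,e_j\rangle e_j\right)=o(|x|).
\end{equation*}
The upper bound also applies to $-x$, so $R(x)=o(|x|)$.
Thus $\psi_q$ and $\rho_q$ are differentiable at $0$.
The Lipschitz bound gives $|g|\leq L$, and dominated convergence gives
\eqref{eq:origin}.
By \eqref{eq:origin} and \eqref{eq:bias},
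$\langle Pg,v\rangle=\langle\nabla f(0),v\rangle$ for every unit vector
$v$. Since $f$ is minimal at $0$, we obtain $Pg=0$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{An exponential bound}

We need one inequality for a single function.
It is the usual exponential moment estimate, restricted to the event that
no summand is large, as in Fuk and Nagaev~\cite{FN}.

\begin{lemma}\label{lem:exponential}
For a real-valued $h\in L^2(P)$ and $\lambda,t>0$,
\begin{equation*}
\PP\left(\Gn h>t,\ \max_{i\leq n}\lambda h(X_i)\leq\sqrt n\right)
\leq\exp\left(\lambda^2Ph^2-\lambda t\right).
\end{equation*}
\end{lemma}

\begin{proof}
For all real $y$ we have $\exp(y)\mathbf{1}_{\{y\leq1\}}\leq1+y+y^2$.
With $Y_i\coloneqq\lambda h(X_i)/\sqrt n$, it follows that
\begin{equation*}
\EE\left[\exp(Y_i-\EE Y_i)\mathbf{1}_{\{Y_i\leq1\}}\right]
\leq\exp(-\EE Y_i)\left(1+\EE Y_i+\EE Y_i^2\right)
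\leq\exp\left(\EE Y_i^2\right).
\end{equation*}
By independence,
$\EE[\exp(\lambda\Gn h)\mathbf{1}_{\{\max_iY_i\leq1\}}]
\leq\exp(\lambda^2Ph^2)$.
Now apply Markov's inequality.
\end{proof}

\subsection{From the sample mean to the origin}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:origin}, it remains to prove
\eqref{eq:expansion} and \eqref{eq:clt}.
Put $N=N(n)\coloneqq\lceil\alpha^{-1}\log_2n\rceil$.
Since $x_n\to0$ in probability, we can choose deterministic integers
$K=K(n)\to\infty$ growing so slowly that
\begin{equation}\label{eq:K}
\PP\left(|x_n|<4^{-K}\right)\longrightarrow1
\end{equation}
and $K<N$ for large $n$.
We consider only $n$ for which $K<N$ and $2^{-K}\leq s_0$.

Let $\pi_k\colon V\to V$ round each coordinate toward zero to a multiple
of $4^{-k}$.
This map takes at most $C4^{mk}$ values and satisfies
$|x-\pi_kx|\leq\sqrt m\,4^{-k}$ and $\pi_{k-1}\circ\pi_k=\pi_{k-1}$.
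Fix a unit vector $v$, and for $x\in V$ and $k\geq K$ set
\begin{equation*}
u_{x,k}\coloneqq\Delta_{\pi_kx,\,2^{-k}}.
\end{equation*}
By \eqref{eq:lipschitz},
\begin{equation}\label{eq:rounding}
|u_{x,k}|\leq L,
\qquad
|u_{x,k}-\Delta_{x,2^{-k}}|\leq C2^{-k}L.
\end{equation}
Steps~1--3 establish, in order, the three relations
\begin{equation}\label{eq:three}
\begin{aligned}
-\sqrt n\,\langle\nabla f(x_n),v\rangle&\leq\Gn u_{x_n,N}+\oP(1),\\
\Gn u_{x_n,N}&\leq\Gn u_{x_n,K}+\oP(1),\\
\Gn u_{x_n,K}&=\langle\Gn g,v\rangle+\oP(1).
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Step 1. The finest scale.}
Almost surely on $E_n$, the point $x_n$ minimizes $f_n$, so
$P_n\Delta_{x_n,2^{-N}}\geq0$.
By \eqref{eq:rounding} and \eqref{eq:bias}, we then have
\begin{equation*}
P_nu_{x_n,N}\geq-C2^{-N}P_nL,
\qquad
Pu_{x_n,N}\leq\langle\nabla f(x_n),v\rangle+C2^{-\alpha N}.
\end{equation*}
Subtracting and multiplying by $\sqrt n$ gives
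\begin{equation*}
-\sqrt n\,\langle\nabla f(x_n),v\rangle
\leq\Gn u_{x_n,N}+C\sqrt n\,2^{-\alpha N}(1+P_nL).
\end{equation*}
The last term has expectation at most $Cn^{-1/2}$, and $\PP(E_n)\to1$.
This proves the first relation.

\medskip
\noindent\textbf{Step 2. The intermediate scales.}
For $K<k\leq N$, let
\begin{equation*}
\mathcal{H}_k\coloneqq\{u_{x,k}-u_{x,k-1}\mid x\in V\}.
\end{equation*}
Each difference is determined by $\pi_kx$, so
$\#\mathcal{H}_k\leq C4^{mk}$.
By \eqref{eq:rounding} and \eqref{eq:step}, every $h\in\mathcal{H}_k$
satisfies $|h|\leq2L$ and $P|h|\leq C2^{-\alpha k}$.
H\"older's inequality therefore gives
\begin{equation}\label{eq:variance}
Ph^2\leq(P|h|)^{\frac{\eta}{1+\eta}}
\left(P|h|^{2+\eta}\right)^{\frac1{1+\eta}}
\leq C2^{-\frac{\alpha\eta}{1+\eta}k}\leq Ck^{-8}.
\end{equation}
Let $\Omega_n\coloneqq\{\max_{i\leq n}2N^4L(X_i)\leq\sqrt n\}$.
Since $N=O(\log n)$, Markov's inequality gives
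\begin{equation}\label{eq:maximum}
\PP(\Omega_n^c)
\leq n\left(\frac{2N^4}{\sqrt n}\right)^{2+\eta}
\EE\left[L(X)^{2+\eta}\right]\longrightarrow0.
\end{equation}
On $\Omega_n$, we have $k^4h(X_i)\leq\sqrt n$ for all
$h\in\mathcal{H}_k$ and $i\leq n$.
Apply Lemma~\ref{lem:exponential} with $\lambda=k^4$ and $t=k^{-2}$.
By \eqref{eq:variance} and a union bound,
\begin{equation*}
\PP\left(\Gn h>k^{-2}\text{ for some }K<k\leq N,\ h\in\mathcal{H}_k\right)
\leq\PP(\Omega_n^c)+C\sum_{k>K}4^{mk}\exp(-k^2)\longrightarrow0.
\end{equation*}
Outside the event on the left,
\begin{equation*}
\Gn u_{x_n,N}-\Gn u_{x_n,K}
=\sum_{k=K+1}^N\Gn(u_{x_n,k}-u_{x_n,k-1})
\leq\sum_{k>K}k^{-2}\longrightarrow0.
\end{equation*}
This proves the second relation.

\medskip
\noindent\textbf{Step 3. The coarsest scale.}
By \eqref{eq:K}, with probability tending to one we have $\pi_Kx_n=0$,
and then $u_{x_n,K}$ equals the nonrandom function $\Delta_{0,2^{-K}}$.
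By \eqref{eq:origin},
\begin{equation*}
\EE\left[\left(\Gn\Delta_{0,2^{-K}}-\langle\Gn g,v\rangle\right)^2\right]
\leq P\left(\Delta_{0,2^{-K}}-\langle g,v\rangle\right)^2
\longrightarrow0.
\end{equation*}
This proves the third relation.

\medskip
\noindent\textbf{Step 4. Conclusion.}
Adding the relations in \eqref{eq:three} gives
\begin{equation*}
-\left\langle\sqrt n\,\nabla f(x_n)+\Gn g,\,v\right\rangle\leq\oP(1).
\end{equation*}
Taking $v=\pm e_1,\ldots,\pm e_m$ shows that
$\sqrt n\,\nabla f(x_n)+\Gn g=\oP(1)$.
As $Pg=0$, this is \eqref{eq:expansion}.
The classical central limit theorem for the centered, square integrable
vectors $g(X_i)$, together with Slutsky's lemma, gives \eqref{eq:clt}.
\end{proof}

The same proof allows two of the hypotheses to be relaxed.

\begin{remark}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item
The moment condition on $L$ can be weakened to
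$\EE[L(X)^2\log^8(2+L(X))]<\infty$.
Only \eqref{eq:variance} and \eqref{eq:maximum} used more than
$L\in L^2(P)$.
Under the weaker condition,
\begin{equation*}
\tau(T)\coloneqq\EE\left[L(X)^2\mathbf{1}_{\{L(X)>T\}}\right]
=o\left((\log T)^{-8}\right),
\qquad T\to\infty.
\end{equation*}
The choice $T=2^{\alpha k/2}$ gives
$Ph^2\leq2T\,P|h|+4\tau(T)\leq Ck^{-8}$ for $h\in\mathcal{H}_k$.
The choice $T=\sqrt n/(2N^4)$ gives
$\PP(\Omega_n^c)\leq nT^{-2}\tau(T)=4N^8\tau(T)\to0$.

\item
The conclusions hold for any $V$-valued random variables $x_n$ that tend
to $0$ in probability and satisfy
\begin{equation*}
\varepsilon_n\coloneqq f_n(x_n)-\inf_{B_r(0)}f_n
=\oP\left(n^{-(1+\alpha)/(2\alpha)}\right).
\end{equation*}
In this case $P_n\Delta_{x_n,2^{-N}}\geq-2^N\varepsilon_n$, which adds an
error $\sqrt n\,2^N\varepsilon_n$ in Step~1.
Take $N=\lceil(2\alpha)^{-1}\log_2n\rceil+J_n$, where the integers
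$J_n\leq\log n$ tend to infinity so slowly that this error is $\oP(1)$.
We still have $\sqrt n\,2^{-\alpha N}\to0$ and $N=O(\log n)$, which is
all that the proof requires of $N$.
For $\alpha=1$, the tolerance is the customary $\oP(1/n)$.
\end{enumerate}
\end{remark}

\section*{Statement on AI use}
This paper, including its proofs, was written by an AI system.

\end{document}
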